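# EXACT ERASURE OF TIME DELAY SIGNATURES BY TWO MODULATED DELAYS IN AN OPTOELECTRONIC FEEDBACK LASER, WITH CHAOS SYNCHRONIZATION

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We prove that a semiconductor laser with two optoelectronic feedback loops can, by modulation of its delays alone, sustain a chaotic output whose probability law does not depend on the nominal delays. No statistic of the output can then reveal them. Without noise, the autocorrelation and the delayed mutual information vanish exactly beyond a fixed lag. The modulation is state dependent, a few oscillation periods deep, and as slow as desired. We show that two loops are needed unless the envelope is frozen, that our feedback threshold is sharp for small oscillations and slow modulation, and that the leakage under white noise has the optimal exponential order. Synchronization is proved for unidirectional and bidirectional coupling.

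## I. INTRODUCTION

Lasers with delayed feedback are standard transmitters in chaos-based communication [1]. Their delays usually leave a signature in the output, which helps an eavesdropper to reconstruct the transmitter.

Kye et al. [2] proposed modulating the delay, including by the state of the system. Shahverdiev and Shore [3] treated a laser with two optoelectronic loops. Their simulations showed that modulation removes the autocorrelation peaks and is compatible with synchronization. A companion study included the mutual information [4]. Lyapunov conditions for synchronizing scalar systems with modulated delays appear in [5].

Other approaches use the relaxation oscillation [6], a digital key [7], dispersive feedback [8], or the relative phase of two optical feedbacks [9]. The evidence in these works is numerical or experimental and concerns selected statistics. This leaves a gap, since neural networks have recovered delays that the usual statistics miss [10]. We know of no earlier proof, for a feedback laser, that the entire output is independent of the delays.

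This paper gives such a proof for the nonlinear model of [3]. The two delays are moved so that their contributions add up to a current that carries no information about them. The construction draws on three known ideas: Chireix's synthesis of a signal from two phase-modulated ones [11], the reappearance of periodic solutions when a period is added to a delay [12], and masking by a uniform random variable [13].

## II. SYSTEM MODEL

The photon and carrier densities obey [3]

$$\frac{dS}{dt}=(\Gamma g-\gamma_c)S,\qquad \frac{dN}{dt}=I-\gamma_sN-gS+\gamma_c\sum_{j=1}^2k_jS(t-\tau_j(t)).\tag{1}$$

Here $g=\gamma_c/\Gamma+g_n(N-N_0)+g_p(S-S_0)$ is the gain, with $g_n>0\ge g_p$. The confinement factor is $\Gamma$, the bias is $I$, the decay rates satisfy $0<\gamma_s<\gamma_c$, and $k_j>0$. Put

$$Q=g_n\gamma_c+\Gamma\gamma_s|g_p|,\qquad J=\Gamma g_n(I-\gamma_sN_0)+\Gamma\gamma_s|g_p|S_0,\qquad \kappa_j=\Gamma g_n\gamma_ck_j/Q .$$

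We assume $J>0$ and $\kappa=\kappa_1+\kappa_2<1$. The steady intensity is then $\bar S=\Omega^2/Q$, where $\Omega^2=J/(1-\kappa)$.

Measure time in units of $1/\Omega$ and set $s=S/\bar S=e^x$. Eliminating $N$ gives, without approximation, an oscillator of Toda type [14]:

$$L[s]\equiv x''+(\alpha+\beta s)x'+s-1+\kappa=f+\eta,\qquad f=\sum_j\kappa_js(t-\tau_j(t)).\tag{2}$$

Here $\alpha=\gamma_s/\Omega$ and $\beta=(g_n+\Gamma|g_p|)\bar S/\Omega$, and we have added a noise current $\eta$ for $t>0$. An equivalent form is

$$x'=z-\beta s+U,\qquad z'=-\alpha z-bs+1-\kappa+f,\tag{3}$$

where $b=1-\alpha\beta=g_n(\gamma_c-\gamma_s)/Q>0$, $U'=-\alpha U+\eta$, and $U=0$ for $t\le0$. For continuous $f$ and $U$ there is no blow-up: on a finite interval $z$ and then $x$ are bounded above, and hence both are bounded.

The difference of two solutions satisfies exactly

$$\begin{pmatrix}\Delta x\\ \Delta z\end{pmatrix}'=A(m)\begin{pmatrix}\Delta x\\ \Delta z\end{pmatrix}+\begin{pmatrix}\Delta U\\ \Delta f\end{pmatrix},\qquad A(m)=\begin{pmatrix}-\beta m&1\\-bm&-\alpha\end{pmatrix},\tag{4}$$

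where $m=\Delta s/\Delta x$ lies between the two intensities.

For two coupled lasers, $i=1,2$, the feedback is

$$f_i=\sum_j\kappa_j\big[(1-q_{ij})s_i+q_{ij}s_{3-i}\big]\big(t-\tau_j^{(i)}(t)\big),\qquad 0\le q_{ij}\le1.\tag{5}$$

With coupling rate $K$, the two unidirectional schemes of [3] are $q_{21}=K/k_1$ and $q_{22}=K/k_2$. The bidirectional scheme simulated there is $q_{11}=q_{21}=K/(k_1+K)$, with $k_1+K$ replacing $k_1$ in $\kappa_1$. In each case the other $q_{ij}$ vanish.

The modulation is built from a periodic state. A *template* is a smooth positive $P$-periodic function $X$, with constants $\sigma_1,\sigma_2$, such that:

- (A) $L[X](t)=\kappa_1X(t-\sigma_1)+\kappa_2X(t-\sigma_2)\equiv F_*(t)$;
- (B) $X'(t-\sigma_1)$ and $X'(t-\sigma_2)$ never vanish together;
- (C) the linear system with matrix $A(X(t))$ is exponentially stable;
- (D) $\hat X=\int_0^PX(t)e^{-2\pi it/P}dt\ne0$.

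Theorem 2 shows that templates exist.

Choose a frame length $T\ge2P$. Fix a smooth function $0\le\chi\le1$ that equals 1 on $[0,1]$ and vanishes outside $(-\frac14,\frac54)$. Phases $c_k\in[-\frac12,\frac12)$ define a target waveform $Y$ and the current $F$ that it requires:

$$\theta(t)=t+P\sum_kc_k\chi(t/T-k),\qquad Y=X\circ\theta,\qquad F=L[Y].\tag{6}$$

Thus $|\theta-t|\le P$, and $\theta'-1$, $\theta''$, $\theta'''$ are $O(1/T)$. The phase emitted in frame $k$ is measured as

$$\hat c_k=\frac1{2\pi}\arg\Big(\hat X^{-1}\int_{kT+T/4}^{kT+T/4+P}s(t)e^{-2\pi it/P}dt\Big),$$

with $\arg0=0$. It equals $c_k$ modulo 1 when $s=Y$.

Let the external modulation signal $\xi_k$ be independent and uniform modulo 1. Set $c_k=\xi_k$ for $k\le0$ and

$$c_k=\hat c_{k-d_1}+\hat c_{k-d_2}+\xi_k \pmod 1,\qquad k\ge1,\tag{7}$$

where $d_j=2+\lfloor\tau_{0j}/T\rfloor$ and $\tau_{01},\tau_{02}\ge4P$ are the nominal delays.

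Choose integers $n_j$ with $|\sigma_j+n_jP-\tau_{0j}|\le P/2$. For large $T$ the function $\theta$ is increasing, and we put

$$u_j=\theta^{-1}\big(\theta(t)-\sigma_j-n_jP\big),\qquad v_j=\kappa_jX'(\theta(t)-\sigma_j),\qquad \tau_j(t)=t-u_j-\lambda v_j.\tag{8}$$

The scalar correction $\lambda(t)$ is the small root of

$$\sum_j\kappa_jy_j(u_j+\lambda v_j)=H(t).\tag{9}$$

In operation $H=F$, and $y_j$ is the signal stored in delay line $j$. This is $s$ for a single laser and the bracket in (5) for coupled lasers. If the hypotheses of Lemma 1 below ever fail, the delays are frozen from then on.

The initial history is prepared by injecting $F$ with the loops open. We assume that the joint law of this history, the noise and $(\xi_k)_{k\le0}$ does not depend on the nominal delays, and that these data are independent of $(\xi_k)_{k\ge1}$. The deviation from the target is denoted by $E=(x-\ln Y,\ z-Y'/Y-\beta Y)$.

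## III. ANALYTICAL RESULTS AND DISCUSSION

We study the transmitter first and synchronization afterwards. In Lemmas 1 and 2 and Theorem 1, all constants are independent of the nominal delays and the phases.

**Lemma 1.** *There are $\delta_0,\lambda_0,C>0$ with the following property. Suppose $1/T\le\delta\le\delta_0$, $\|y_j-Y\|_{C^1}\le\delta$ and $\|H-F\|_{C^1}\le\delta$. Then (9) has exactly one root in $[-\lambda_0,\lambda_0]$. The resulting delays are continuously differentiable, with*

$$|\tau_j-\tau_{0j}|\le3P,\qquad|\tau_j'|\le C\delta .$$

*At time $t$, only the values of $y_j$ within $3P$ of $t-\tau_{0j}$ are involved.*

*Proof.* By (B), $v_1^2+v_2^2\ge m_0$ for a constant $m_0>0$. By (6), both $F-F_*\circ\theta$ and $F'-F_*'\circ\theta$ are $O(1/T)$.

Let $G(t,\lambda)$ be the left side of (9) minus the right side. Since $Y(u_j)=X(\theta(t)-\sigma_j)$, condition (A) gives $G(t,0)=O(\delta)$. Also

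$$y_j'(u_j+\lambda v_j)=X'(\theta(t)-\sigma_j)+O(\delta+|\lambda|),$$

so $G_\lambda=v_1^2+v_2^2+O(\delta+|\lambda|)$.

Choose $\lambda_0$ and $\delta_0$ so small that $\lambda_0|v_j|\le P/2$ and $G_\lambda\ge m_0/2$ for $|\lambda|\le\lambda_0$. After reducing $\delta_0$ further, there is a unique root, and it is $O(\delta)$. The implicit function theorem makes it $C^1$.

We have $u_j'=\theta'(t)/\theta'(u_j)=1+O(\delta)$. At the root, the derivative of (A) therefore gives

$$G_t=\sum_j\kappa_jX'(\theta-\sigma_j)-F_*'(\theta)+O(\delta)=O(\delta).$$

Hence $\lambda'$ and $\tau_j'$ are $O(\delta)$. Finally, $|t-u_j-\sigma_j-n_jP|\le2P$, so $|\tau_j-\tau_{0j}|\le2P+P/2+P/2$. ∎

**Lemma 2.** *After reducing $\delta_0$, there are $C,\nu>0$ such that the propagator of $A(m(t))$ has norm at most $Ce^{-\nu(t-t_0)}$ whenever $1/T\le\delta_0$ and $|m-Y|\le\delta_0$.*

*Proof.* The system with matrix $\theta'A(X(\theta))$ is a time change of the system in (C). It has such a bound because $|\theta-t|\le P$. The matrix $A(m)$ differs from it by $O(\delta_0)$, so Gronwall's inequality applies. ∎

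**Theorem 1 (exact erasure).** *Given a template and $\rho>0$, there are $T$ and $\delta_1>0$ such that the following holds for all $\tau_{01},\tau_{02}\ge4P$. Assume $|E|\le\delta_1$ for $t\le0$ and $|U|\le\delta_1$ for $t\ge0$.*

*(a) For all $t\ge0$ we have $f=F$, $|\tau_j-\tau_{0j}|\le3P$, $|\tau_j'|\le\rho$, and $|s-Y|\le C(e^{-\nu t}+\sup|U|)$.*

*(b) The law of the entire output does not depend on $(\tau_{01},\tau_{02})$. For any prior on the nominal delays, their mutual information with the output is zero.*

*(c) Without noise, at each lag $\Delta t\ge3T/2$ the time-averaged autocorrelation coefficient and the delayed mutual information are almost surely zero.*

*(d) On the noise-free solutions $s=Y$, for any fixed $(\xi_k)_{k\ge1}$, the positive Lyapunov exponents of the phase dynamics sum to at least $0.28/T$.*

*Proof.* (a) Take $\delta\le\delta_0$ with $C\delta\le\rho$ in Lemma 1, and $T\ge\max(2P,1/\delta)$. Consider the *ideal system*, consisting of (3), (6) and (7) with $f=F$ imposed. As long as $|s-Y|\le\delta$, equation (4) and Lemma 2 give

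$$|E(t)|\le C\big(e^{-\nu t}|E(0)|+\sup|U|\big).$$

By (3), $|s-Y|+|s'-Y'|\le C(|E|+|U|)$. For small $\delta_1$ this is below $\delta/2$, so by continuity the bounds hold for all time.

Suppose the real and ideal systems agree up to time $nP$. On $[nP,(n+1)P]$, equation (9) uses only light emitted by time $nP$, because $\tau_{0j}-3P\ge P$. The same is true of (7), whose data are available at least $T$ before they are needed. Lemma 1 then gives $f=F$ on this interval, so the systems still agree. Induction proves (a).

(b) Condition on the history, the noise and $(\xi_l)_{l<k}$, where $k\ge1$. This fixes all earlier phases and the first two terms on the right of (7). Since $\xi_k$ is uniform, so is $c_k$.

Thus, for any nominal delays, the $c_k$ with $k\ge1$ are independent, uniform, and independent of the initial data and noise. By (a), the output is obtained from these quantities by solving (3) with $f=F$. That operation does not involve the nominal delays.

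(c) Each $c_k$ affects $Y$ only on an open interval of length $3T/2$. The restrictions of $Y$ to sets at least this far apart are therefore independent. At each time some factor $\chi$ in (6) equals 1, so $\theta(t)$ is uniform modulo $P$. Hence $Y(t)$ has a distribution $\pi_X$ that does not depend on $t$.

For continuous $\varphi$, the integrals of $\varphi(Y(t),Y(t+\Delta t))$ over successive frames are bounded and have finite dependence range. By the strong law of large numbers, the empirical distribution of the pair converges to $\pi_X\otimes\pi_X$. The same holds for $s$, since $s-Y\to0$.

(d) Phase perturbations obey the linear part of (7). With $d=\max d_j$, its characteristic polynomial is

$$p(\zeta)=\zeta^d-\zeta^{d-d_1}-\zeta^{d-d_2}.$$

Smyth's theorem [15] applies to a monic integer polynomial with $p(0)p(1)\ne0$ that differs from $\pm\zeta^dp(1/\zeta)$. It states that the roots outside the unit circle have a product of moduli at least $1.3247\ldots$. Here $p(0)<0$ excludes the plus sign and $p(1)=-1$ excludes the minus sign. Finally, $\ln1.3247>0.28$. ∎

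Part (b) includes the noise. A fluctuation ordinarily returns after one round trip, but (9) cancels this echo exactly.

The particular waveform is not essential. Taking $y_j=s$ and $H=L[s]$ in Lemma 1 shows that *every* waveform in a fixed $C^3$ neighbourhood of $Y$ is an exact noise-free solution, under suitable modulation, for all nominal delays.

We next construct templates. Define

$$a(\omega)=1-\omega^2+i(\alpha+\beta)\omega,\qquad\kappa_c=\min_\omega|a(\omega)|.$$

**Theorem 2.** *(a) If $\kappa_c<\kappa<1$, there are templates $X=1+\varepsilon\cos\omega t+o(\varepsilon)$ for all small $\varepsilon>0$.*

*(b) Let $x_0$ be a nonconstant periodic solution of $x''+e^x-1=0$ whose period has nonzero derivative with respect to energy. Put $R(\sigma)=\langle x_0'(t)x_0'(t-\sigma)\rangle$, where brackets denote a period average. Let $(\alpha,\beta,\kappa_1,\kappa_2)=\mu(\hat\alpha,\hat\beta,\hat\kappa_1,\hat\kappa_2)$, with*

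$$(\hat\kappa_1+\hat\kappa_2)\max R'>(\hat\alpha+\hat\beta)R(0).$$

*Then for all small $\mu>0$ there are templates, and they converge to $e^{x_0}$ as $\mu\to0$.*

The period is analytic and unbounded in the energy, so only isolated energies are excluded. Since $\max R'>0$, part (b) gives arbitrarily high pulses in suitably weakly damped lasers.

*Proof.* (a) Let $\omega_+$ be the largest solution of $|a(\omega)|=\kappa$. For $\omega$ slightly below it,

$$|\kappa_1-\kappa_2|<|a(\omega)|<\kappa,\qquad 2\omega>\omega_+ .$$

These strict triangle inequalities give $\sigma_1,\sigma_2$ with $a(\omega)=\sum_j\kappa_je^{-i\omega\sigma_j}$ and $\sin\omega(\sigma_1-\sigma_2)\ne0$.

Write $\ln X=\varepsilon(\cos\omega t+w)$, where $w$ has period $2\pi/\omega$ and no first harmonic. After division by $\varepsilon$, (A) is a $C^1$ equation in $(w,\sigma_1,\sigma_2,\varepsilon)$, with $w\in C^2$ and values in $C^0$. It holds at $w=0$, $\varepsilon=0$.

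The derivative in $w$ multiplies harmonic $n$ by $a(n\omega)-\sum_j\kappa_je^{-in\omega\sigma_j}$. This equals $1-\kappa$ for $n=0$, and it is nonzero for $|n|\ge2$ because $|a(n\omega)|>\kappa$. Being Fredholm of index zero, this operator is invertible on the functions without first harmonic. The two $\sigma$-derivatives span the first harmonics. The implicit function theorem now gives (A), and $X$ is smooth by repeated differentiation.

Conditions (B) and (D) hold for the cosine and persist. Condition (C) holds for small $\varepsilon$ because $A(1)$ has negative trace and determinant 1.

(b) We use Melnikov's method. Equation (A) reads

$$x''+e^x-1=\mu\Big[-(\hat\alpha+\hat\beta e^x)x'+\sum_j\hat\kappa_j\big(e^{x(t-\sigma_j)}-1\big)\Big].$$

By the assumption on the period, the periodic kernel of $\partial_t^2+e^{x_0}$ is spanned by $x_0'$. Using $e^{x_0}-1=-x_0''$, the average of $x_0'$ times the bracket at $x=x_0$ is

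$$M(\sigma_1,\sigma_2)=\sum_j\hat\kappa_jR'(\sigma_j)-(\hat\alpha+\hat\beta)R(0).$$

For small $h>0$, the function $M(\sigma,\sigma+h)$ has positive maximum and negative mean. Since $R$ is analytic and nonconstant, $\nabla M$ has finitely many zeros on the torus. Apply Sard's theorem to $\sigma_2-\sigma_1$ on the rest of the curve $M=0$. It shows that, for almost every such $h$, all zeros of $M(\sigma,\sigma+h)$ are simple. We may therefore choose a zero at which $M'=\sum_j\hat\kappa_jR''(\sigma_j)$ has either prescribed sign.

Put $x=x_0+\mu w$ with $w\perp x_0'$, fix $h$, and divide the equation by $\mu$. At $\mu=0$ it is solvable because $M=0$. Its derivative in $(w,\sigma_1)$ is invertible because $M'\ne0$. This gives (A).

The function $e^{x_0}$ is symmetric about its maximum and has just two critical points per period, half a period apart. This gives (D), and also (B) when $0<h<P/2$. Both persist for small $\mu$.

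It remains to arrange (C). That system is equivalent to $\mathcal Hy=0$, where

$$\mathcal H=\partial_t^2+(\alpha+\beta X)\partial_t+X+\beta X' .$$

At $\mu=0$, zero is a simple periodic eigenvalue of $\mathcal H$. It continues to a real eigenvalue $\Lambda(\mu)$, whose adjoint eigenfunction tends to $x_0'$. Differentiating (A) gives $\mathcal Hx'=F_*'$. Pairing this identity with the adjoint eigenfunction yields

$$\Lambda(\mu)=-\mu M'/R(0)+o(\mu).$$

Let $Z(\mu,\Lambda)=\det(\mathrm{Id}-\mathcal M)$, where $\mathcal M$ is the monodromy matrix of $\mathcal H-\Lambda$. A simple periodic eigenvalue of Hill's equation is a simple zero of $2-\operatorname{tr}\mathcal M$ [16], so $Z_\Lambda(0,0)\ne0$. Since $Z(\mu,\Lambda(\mu))=0$,

$$Z(\mu,0)=\mu Z_\Lambda(0,0)M'/R(0)+o(\mu).$$

Choose the sign of $M'$ to make this positive. At $\Lambda=0$ we then have $0<\det\mathcal M<1$, $\operatorname{tr}\mathcal M>0$ and $1-\operatorname{tr}\mathcal M+\det\mathcal M>0$. Both multipliers therefore lie inside the unit circle. ∎

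Substituting the parameters of [3], with 2 ps and 2 ns read as lifetimes and $g_p$ negative, gives $\kappa_c\approx0.11$ and $\kappa\approx0.45$. Theorem 2(a) thus applies to that laser, with period about 0.14 ns. Its delays of 4 ns and 7 ns exceed $4P$.

The next result shows that the number of loops, the threshold and the sensitivity to noise cannot be essentially improved.

**Theorem 3.** *(a) Consider one loop without noise. Suppose the same waveform $s$ solves (2) for two continuous positive delays satisfying $0<\ell_0\le\tilde\tau(t)-\tau(t)\le\ell$. Then $s$ has the same maximum and the same minimum on every closed interval of length $\ell$ in $[0,\infty)$.*

*(b) Let the delays be bounded and $C^1$, with $\tau_j'\le\rho<1$, and let $\kappa<\kappa_c\sqrt{1-\rho}$. There is $\varepsilon_0>0$ such that every noise-free solution with $|x|,|x'|\le\varepsilon_0$ converges to $s=1$.*

*(c) Let $\eta=\sqrt D\,dW/dt$ be white noise, with $D$ small. For the scheme of Theorem 1, the output laws on $[0,t]$ for any two nominal pairs differ in total variation by at most $C(1+t)e^{-c/D}$, with $C,c>0$ independent of the delays.*

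*Conversely, take any two causal modulation rules with uniformly bounded initial data. Suppose their delays lie in disjoint compact sets $K_1,K_2\subset(0,\infty)$, respectively. On a suitable fixed time interval their output laws differ by at least $e^{-C'/D}$, where $C'$ may depend on $K_1,K_2$.*

*Proof.* (a) The waveform determines $f$, so $s(t-\tau(t))=s(t-\tilde\tau(t))$. By continuity, each of the two arguments passes through every $t_*\ge0$. The value $s(t_*)$ therefore recurs both earlier and later, at distances between $\ell_0$ and $\ell$. By iteration it occurs in every interval of length $\ell$.

(b) Rewrite (2) as

$$x''+(\alpha+\beta)x'+x=\sum_j\kappa_j(s-1)(t-\tau_j)-(s-1-x)-\beta(s-1)x'.$$

The stable linear system on the left has $L^2$ gain $1/\kappa_c$. With norms in $L^2(0,t)$, a change of variable gives

$$\|y(\cdot-\tau_j(\cdot))\|\le(1-\rho)^{-1/2}\|y\|+C,\tag{10}$$

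where $C$ accounts for the history. Hence

$$\|x\|\le\kappa_c^{-1}\big[\kappa(1-\rho)^{-1/2}+O(\varepsilon_0)\big]\|x\|+C.$$

For small $\varepsilon_0$ this gives $x\in L^2(0,\infty)$. Since $x'$ is bounded, $x\to0$.

(c) The proof of Theorem 1(b) applies to the ideal system for noise of any size. The real system agrees with it until $|U|$ exceeds $\delta_1$. Here $U$ is an Ornstein–Uhlenbeck process, so this has probability at most $Ce^{-c/D}$ on each unit interval. Summing gives the upper bound.

For the converse, choose $t_0$ large and $h>0$ small, so that the sets $[t_0,t_0+h]-K_i$ are disjoint subsets of $(1,t_0)$. Let $B$ be the event that $s>2$ on the first set and $s<1$ on the second. Choose a smooth positive waveform $\Psi$ that matches the initial state and equals 3 and $1/2$ on these sets. Its bounds can be taken uniform in the initial data.

Under either rule, add the drift $L[\Psi]-f$ to the noise until time $t_0$, or until $|s-\Psi|$ reaches $1/4$ if that is earlier. This drift is bounded. By Girsanov's theorem, the new measure $\mathbb Q$ has relative entropy at most $C/D$ with respect to the original measure $\mathbb P$.

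Under $\mathbb Q$, until stopping, $L[s]$ equals $L[\Psi]$ plus white noise of intensity $D$. Continuous dependence gives $\mathbb Q(B)\ge1/2$ for small $D$. The entropy inequality

$$\mathbb Q(B)\ln\frac1{\mathbb P(B)}\le C/D+\ln2$$

then gives $\mathbb P(B)\ge e^{-C''/D}$.

On $B$, throughout $[t_0,t_0+h]$, the first rule has $f>2\kappa$ and the second has $f<\kappa$. The observable $\int_{t_0}^{t_0+h}L[s]\,dt$ equals the integral of $f$ plus a Gaussian variable of variance $Dh$, independent of $B$. Comparing it with $3\kappa h/2$ identifies the rule with conditional error at most $1/4$ for small $D$.

Take the rule under which $B$ is more likely. The event that $B$ occurs and the test selects this rule separates the two laws by at least $\mathbb P(B)/2$. ∎

We now turn to synchronization. Part (b) below proves, in an explicit parameter range, the conjecture of [3] that the fixed-delay matching conditions still give synchronization under modulation.

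**Theorem 4.** *(a) Let both lasers in (5) satisfy the hypotheses of Theorem 1. Let both compute the phases from $s_1$, and let each solve its own equation (9). Then, for all $q_{ij}$, Theorem 1 holds for both outputs, and*

$$|s_2-s_1|\le C\big(e^{-\nu t}+\sup|U_2-U_1|\big),$$

*with $C,\nu$ independent of the delays and the coupling. Without noise, also $\tau_j^{(2)}-\tau_j^{(1)}\to0$.*

*(b) Let two noise-free lasers share arbitrary $C^1$ delays in a compact subset of $(0,\infty)$, with $\tau_j'\le\rho<1$. Suppose $|1/s_1-1|\le\varepsilon<1$, and put $r=\sum_j\kappa_j|1-q_{1j}-q_{2j}|$. If*

$$b\varepsilon+\frac r{\sqrt{1-\rho}}<2\sqrt{b\alpha\beta(1-\varepsilon)},\tag{11}$$

*then $s_2-s_1\to0$ exponentially, however large the initial error.*

*Proof.* (a) A convex combination of signals within $\delta$ of $Y$ in $C^1$ is again within $\delta$. The induction in Theorem 1 therefore gives $f_1=f_2=F$, and the rest of that proof is unchanged. Equation (4) and Lemma 2 give the estimate. Since $G_\lambda\ge m_0/2$, the two roots of (9) differ by at most a constant times the difference of the stored signals.

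(b) Put

$$V=b\big(e^{\Delta x}-1-\Delta x\big)+\tfrac12(\Delta z)^2 .$$

Since $e^{\Delta x}-1=\Delta s/s_1$, equation (3) gives

$$V'=-\frac{b\beta}{s_1}(\Delta s)^2-\alpha(\Delta z)^2+b\Big(\frac1{s_1}-1\Big)\Delta s\,\Delta z+\Delta z\,\Delta f,$$

where $\Delta f=\sum_j\kappa_j(1-q_{1j}-q_{2j})\Delta s(t-\tau_j)$. Integrate and apply (10). By (11), the resulting quadratic form in $\|\Delta s\|$ and $\|\Delta z\|$ is negative definite, so for some $c>0$

$$V(t)+c\big(\|\Delta s\|^2+\|\Delta z\|^2\big)\le C(1+\|\Delta z\|).$$

Thus $V$, $\Delta x$ and $\Delta z$ are bounded. On this bounded set, $V\le C[(\Delta s)^2+(\Delta z)^2]$.

Repeat the integration with weight $e^{2\nu t}$. This adds the term $2\nu V$ and multiplies $r$ by at most $e^{\nu\max\tau_j}$. For small $\nu>0$ the form remains negative definite, so $e^{2\nu t}V$ is bounded. ∎

With unidirectional coupling, Theorems 1 and 2(a) supply the bound on $s_1$. A receiver fed entirely by the transmitter has $r=0$ and, at small amplitude, synchronizes globally for any feedback strength. Taking $s_1=Y$ and $r=0$ also shows that the start-up injection reaches a small-amplitude target from every initial state. The gains simulated in [3] are covered by part (a), but they do not satisfy (11).

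The delays still matter to the receiver. If it knows $\xi$ but uses a wrong unordered pair $d_1,d_2$, its noise-free phase error is a nontrivial integer combination of independent uniform phases, and so is uniform. Theorem 1(b) concerns an observer who does not know $\xi$; one who knows it can test (7). If $\xi$ is public, the $d_j$ can instead be fixed public integers, at least 2. The output is then identical for all nominal delays, realization by realization, although the delays no longer serve as a key.

The results have the following limitations.

- The modulation needs a controller, and the chaos is generated by its rule (7). Exact erasure is not claimed for the open-loop modulation of [3].
- The controller may have latency up to $\min(\tau_{01}-3P,\ \tau_{02}-3P,\ T)$, but its measurements and the channel are assumed ideal. Noise enters only through the current.
- We have not evaluated $T$ and $\delta_1$. Slower modulation requires larger $T$ and so gives slower phase dynamics.

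## IV. CONCLUSIONS

Two slowly modulated delays can remove all information about the nominal delays from the output of an optoelectronic feedback laser. This is possible whenever $\kappa_c<\kappa<1$, and it remains exact under small bounded current noise. The output is chaotic, and coupled lasers synchronize exponentially in both coupling configurations. A single continuously modulated delay can achieve erasure only for outputs with a frozen envelope. Under white noise no modulation makes disjoint delay ranges exactly indistinguishable, and the present scheme attains the best possible exponential order in the noise intensity.
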